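\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{res}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\Q}{\mathsf Q}
\newcommand{\Ef}{\mathcal E}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\R}{\mathbb R}
\newcommand{\df}{\mathrm d}
\newcommand{\prt}{\partial}
\newcommand{\dif}{{\mathrm D}}
\newcommand{\1}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[One-jump approach to statistical inference for SDE's]
{One-jump approach to statistical inference for L\'evy driven SDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Ivanenko and Kulik on the
equation $\df X_t=a_\theta(X_t)\df t+\df Z_t$ with a L\'evy noise
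$Z$: the integral representations of the transition density and of
its logarithmic derivative in $\theta$, and the regularity of the
experiment generated by discrete observations. Mecke's formula
reduces the proof to one substitution and one integration by parts
in the size of a single added jump. The weights in the
representations are the original ones, and the smoothness assumptions
are weaker.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ solve the equation
\be\label{eq1}
\df X_t=a_\theta(X_t)\df t+\df Z_t,\qquad X_0=x,
\ee
driven by a real L\'evy process $Z$ with no Gaussian part, and suppose
that the parameter $\theta$ is to be estimated from
$X_{t_1},\dots,X_{t_n}$. Ivanenko and Kulik \cite{IK} proved that the
transition density of $X$ is continuously differentiable in $\theta$,
expressed the density and the score through explicit random weights,
and deduced that the experiment is regular. Their proof of the LAN
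property \cite{IK2} rests on these results.

The proof in \cite{IK}, which is the only one known to us, follows the
method used by Gobet \cite{Gobet} for diffusions. It builds a Malliavin
calculus of the type introduced in \cite{Bismut}, \cite{BGJ}, in which
all small jumps are moved at once, and it uses stochastic derivatives
of $X_t$ up to the third order together with their derivatives in
$\theta$.

Here we add one jump to $Z$ and choose its size so that the solution
arrives exactly at a given point $y$. This gives a formula for the
density, and for all conditional expectations given $X_t=y$, whose
continuity follows by dominated convergence. Since the formula does not
differentiate the functional being conditioned, it can be applied to
the weight which represents the score. The higher order calculus then
becomes unnecessary.

The tools are known. The closest work is that of Wang
\cite[Sections 2 and 3]{Wang}, who derives gradient formulae for
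\emph{linear} equations by selecting a jump with normalized weights,
applying Mecke's formula, and shifting the size of that jump. The first
step of our Proposition \ref{p_sub} is his device. Obtaining a density
from one well chosen jump is the idea of the stratification method
\cite{DLS}, applied to \eqref{eq1} by Nourdin and Simon \cite{NS}.
Differentiation in the size of an added jump is the basis of the lent
particle method \cite{BD}. Proposition \ref{p_ibp} is Bismut's
integration by parts in the form used in \cite{IK}, and we prove it in
full. Our contribution is to use the added jump to write down the bridge
of the nonlinear equation, and to obtain the theorems of \cite{IK} from
the continuity of this expression.

\section{Notation, assumptions, and main results}

\subsection{Notation and assumptions}
Write $\Delta Z_s=Z_s-Z_{s-}$, and let $\mu$ be the L\'evy measure of
$Z$. The following conditions are in force throughout.

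\smallskip
\textbf{H.} (i) $\int_{|u|\geq1}|u|^{2+\kappa}\mu(\df u)<\infty$ for
some $\kappa>0$;

(ii) on some set $\{0<|u|\leq u_0\}$ the measure $\mu$ has a positive
density $\sigma$ of class $C^1$;

(iii) $|\sigma'(u)|\leq C_0\sigma(u)/|u|$ on this set;

(iv) $\mu(\{|u|\geq\eps\})/\log(1/\eps)\to\infty$ as $\eps\to0$.
\smallskip

The parameter ranges over an open interval $\Theta$. All solutions are
driven by the same $Z$. We write $\P_x^\theta,\E_x^\theta$ for $\P,\E$
when we wish to display $x$ and $\theta$. If $X_t$ has a continuous
density $p_t^\theta(x,\cdot)$ and $p_t^\theta(x,y)>0$, the
\emph{bridge} $\P^{t,\theta}_{x,y}$ is the weak limit in
$\mathbb D([0,t])$, as $\eps\to0$, of the law of $X$ given
$|X_t-y|\leq\eps$. Its existence will be part of the proof, and
$\E^{t,\theta}_{x,y}$ denotes its expectation. The notation
$a\in C^{k,m}$ means that $\prt_x^i\prt_\theta^ja$ exists and is
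continuous on $\R\times\Theta$ for $i\leq k$, $j\leq m$.

\subsection{Main results: formulation}
The weights $\Xi_t$ and $\Xi_t^1$ below are those of \cite{IK}. They
are defined in \eqref{Xi} and \eqref{Xi1}.

\begin{thm}\label{thm1}
I. Suppose that $a\in C^{2,0}$ and that $\prt_xa$, $\prt^2_{xx}a$ are
bounded. Then $X$ has a transition density $p_t^\theta(x,y)$, jointly
continuous in $(t,x,y,\theta)\in(0,\infty)\times\R^2\times\Theta$, and
at every such point
\be\label{irp}
p_t^\theta(x,y)=\E_x^\theta\big[\Xi_t\1_{X_t>y}\big].
\ee

II. Suppose also that $a\in C^{1,1}$ and that $\prt^2_{x\theta}a$ is
bounded. Then $\prt_\theta p_t^\theta(x,y)$ exists and is jointly
continuous on the same set.

III. Under the assumptions of II, at every point of this set
\be\label{g}
\prt_\theta p_t^\theta(x,y)=g_t^\theta(x,y)p_t^\theta(x,y),\qquad
g_t^\theta(x,y):=\begin{cases}
\E^{t,\theta}_{x,y}\Xi_t^1,&p_t^\theta(x,y)>0,\\
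0,&p_t^\theta(x,y)=0.\end{cases}
\ee
\end{thm}

An experiment with densities $p^\theta$ is \emph{regular} in the sense
of \cite{IKh} if $p^\theta(\bx)$ is continuous in $\theta$ for almost
all $\bx$ and $\theta\mapsto\sqrt{p^\theta}$ is a continuously
differentiable map into $L_2$. Its \emph{Fisher information} is
$I(\theta)=4\|\prt_\theta\sqrt{p^\theta}\|_{L_2}^2$.

\begin{thm}\label{thm2}
Under the assumptions of Theorem \ref{thm1}.II, for any $x\in\R$ and
$0=t_0<t_1<\dots<t_n$ the laws of $(X_{t_1},\dots,X_{t_n})$,
$\theta\in\Theta$, form a regular experiment, and
$$
I(\theta)=\sum_{k=1}^n\E_x^\theta
\big(g^\theta_{t_k-t_{k-1}}(X_{t_{k-1}},X_{t_k})\big)^2 .
$$
\end{thm}

The next statement holds for regular experiments in general
\cite[Theorem I.7.3]{IKh}, so it follows from Theorem \ref{thm2} just
as in \cite{IK}.

\begin{res}
In the setting of Theorem \ref{thm2}, let $I>0$ on $\Theta$, and let
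$S$ be a statistic whose second moment is locally bounded in $\theta$.
Then $d(\theta)=\E_x^\theta S-\theta$ is differentiable and
$\E_x^\theta(S-\theta)^2\geq(1+d'(\theta))^2/I(\theta)+d(\theta)^2$.
\end{res}

\subsection{Main results: discussion}
Theorems \ref{thm1} and \ref{thm2} contain Theorems 1 and 2 of
\cite{IK}. That paper also assumes $\sigma\in C^2$ with a bound on
$\sigma''$ and, from statement II on, $a\in C^{3,1}$ with bounded
$\prt^3_{xx\theta}a$, $\prt^4_{xxx\theta}a$ and a growth bound uniform
in $\theta$. We use none of these conditions. As in \cite{IK}, the
support of the density may depend on $\theta$.

The mechanism of the proof can be seen in the simplest model.

\begin{ex}
Let $a_\theta\equiv\theta$. The extra jump which brings $X_t$ to $y$ has
size $U=y-x-\theta t-Z_t$, and formula \eqref{Q} below becomes
$$
p_t^\theta(x,y)=t\,\E\,\frac{h(U)}{W_t+\varrho^2(U)}.
$$
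Here $h$ and $\varrho$ are bounded continuous functions, and $W_t>0$ is
a functional of $Z$ with $\E W_t^{-1}<\infty$. Continuity in
$(x,y,\theta)$ is evident.
\end{ex}

Besides the higher derivatives, the proof dispenses with several other
parts of \cite{IK}: the quasi-invariance of the Poisson measure, the
closed operators and their domains, the $L_2$-differentiability theorems
for SDE's, the general construction of Markov bridges, and the tail
estimate for the density. Apart from elementary analysis and
probability, we use Mecke's formula and the moment criterion for L\'evy
processes, both stated below. The argument does rely on the special form
of \eqref{eq1}, which makes $X_t$ an increasing function of each jump.

\section{One-jump calculus}

Statements involving $\prt_\theta$, $G^1_t$ or $\Xi^1_t$ are made under
the assumptions of Theorem \ref{thm1}.II. All the others need only those
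of Theorem \ref{thm1}.I.

\subsection{Perturbation by one jump and associated operators}
Fix $u_1\in(0,u_0)$ and a $C^2$ function $\varrho\geq0$ equal to $u^2$
for $|u|\leq u_1$ and to $0$ for $|u|\geq u_0$. Put
$$
\chi=-(\varrho\sigma)'/\sigma,\qquad h=\varrho^2\sigma
$$
for $0<|u|\leq u_0$, and $\chi=h=0$ elsewhere. By \textbf{H}(iii),
$\chi$ is continuous and $|\chi(u)|\leq C|u|$. Moreover,
\be\label{u3}
u^3\sigma(u)\to0,\qquad u\to0 .
\ee
Indeed, $|(u^3\sigma)'|\leq(3+C_0)u^2\sigma$ is integrable, so the
one-sided limits exist, and a nonzero limit would contradict the
integrability of $u^2\sigma$. Hence $h$ is continuous and bounded.

Let $\Lambda$ be the compensated sum of the $\chi(\Delta Z_s)$:
\be\label{Lam}
\Lambda_t=\lim_{n\to\infty}\Lambda^{(n)}_t,\qquad
\Lambda_t^{(n)}=\sum_{s\leq t}\chi(\Delta Z_s)\1_{|\Delta Z_s|>\eps_n}
-t\int_{|u|>\eps_n}\chi\,\df\mu .
\ee
The limit exists in $L_2$ because $\int\chi^2\df\mu<\infty$. By Doob's
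inequality we can fix $\eps_n\downarrow0$ so that the convergence is
also a.s.\ locally uniform in $t$. We take for $\Omega$ the set of
c\`adl\`ag paths starting at $0$ for which this locally uniform
convergence holds and $0<\sum_{s\leq t}\varrho(\Delta Z_s)<\infty$ for
all $t>0$. It has probability one, since $\int\varrho\,\df\mu<\infty$
and $\mu(\{\varrho>0\})=\infty$. All functionals below are defined at
every point of $\Omega$.

For $s>0$, $u\in\R$ and a functional $F$, put
$$
Z^{s,u}=Z+u\1_{[s,\infty)},\qquad F^{s,u}=F(Z^{s,u}).
$$
Only one jump is changed, so $Z^{s,u}\in\Omega$. \emph{Mecke's formula}
(\cite[Theorem 4.1]{LP}; see \cite[Lemma 2.1]{Wang} for the path form)
states that
\be\label{mecke}
\E\sum_{s\leq t,\ \Delta Z_s\neq0}H(s,\Delta Z_s,Z)
=\E\int_0^t\!\!\int_\R H(s,u,Z^{s,u})\,\mu(\df u)\,\df s
\ee
for measurable $H\geq0$, and hence for signed $H$ when either side
converges absolutely. Finally, set
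$$
\nabla_sF=\prt_uF^{s,u}\big|_{u=0},\qquad
\dif F=\sum_{s>0}\varrho(\Delta Z_s)\nabla_sF .
$$
These are pathwise derivatives, so the usual product and chain rules
hold, and $\prt_uF^{s,u}=(\nabla_sF)^{s,u}$. If $F$ depends only on the
path up to time $t$, then $\nabla_sF=0$ for $s>t$.

\subsection{Differential properties of the solution}
For each path, $X-Z$ solves an ordinary differential equation. From time
$s$ on, $X^{s,u}$ is the solution of \eqref{eq1} restarted at $X_s+u$.
Put $\Ef_{r,t}=\exp\int_r^t\prt_xa_\theta(X_v)\df v$. The classical
formulae for the derivatives of a solution in its initial value and in a
parameter give, for $0<s\leq t$,
\be\label{first}
\nabla_sX_t=\Ef_{s,t},\qquad
\prt_\theta X_t=\int_0^t\Ef_{r,t}\,[\prt_\theta a_\theta](X_r)\df r .
\ee
In particular,
\be\label{Y}
Y_t:=\dif X_t=\sum_{r\leq t}\varrho(\Delta Z_r)\Ef_{r,t}>0 .
\ee
Differentiating these expressions, we get
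\be\label{second}
\begin{aligned}
\nabla_s\Ef_{r,t}&=\Ef_{r,t}\int_{r\vee s}^t
 \prt^2_{xx}a_\theta(X_v)\Ef_{s,v}\df v,\\
\nabla_sY_t&=\varrho'(\Delta Z_s)\Ef_{s,t}
 +\sum_{r\leq t}\varrho(\Delta Z_r)\nabla_s\Ef_{r,t},\\
\nabla_s\prt_\theta X_t&=
 \int_0^t(\nabla_s\Ef_{r,t})[\prt_\theta a_\theta](X_r)\df r
 +\int_s^t\Ef_{r,t}[\prt^2_{x\theta}a_\theta](X_r)\Ef_{s,r}\df r .
\end{aligned}
\ee
Termwise differentiation is allowed because $\nabla_s\Ef_{r,t}$ is
bounded uniformly in $r,s\leq t$ and in the path.

With $G_t=1/Y_t$ and $G_t^1=\prt_\theta X_t/Y_t$, the weights are
\begin{align}
\Xi_t&:=\Lambda_tG_t-\dif G_t
=\frac{\Lambda_t}{\dif X_t}+\frac{\dif^2X_t}{(\dif X_t)^2},\label{Xi}\\
\Xi^1_t&:=\Lambda_tG^1_t-\dif G^1_t
=\frac{(\prt_\theta X_t)\Lambda_t}{\dif X_t}
+\frac{(\prt_\theta X_t)\dif^2X_t}{(\dif X_t)^2}
-\frac{\dif(\prt_\theta X_t)}{\dif X_t}.\label{Xi1}
\end{align}
Since $\Delta Z=\Delta X$, formulae \eqref{Lam} and
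\eqref{first}--\eqref{Xi1} express both weights as Borel functions of
the path $X|_{[0,t]}$.

\begin{rem}
Summing \eqref{second} against $\varrho(\Delta Z_s)$ gives the
expressions for $\dif^2X_t$ and $\dif(\prt_\theta X_t)$ in
\cite[Section 3.2]{IK}. The variable $\delta(1)$ of that paper is
$\Lambda_T$ for a horizon $T\geq t$. We take $T=t$ because the bridge
lives on $[0,t]$. A larger $T$ adds to $\Lambda_t$ a centered increment
independent of $X|_{[0,t]}$. This affects neither \eqref{irp} nor, when
the bridge is continued by independent noise, \eqref{g}.
\end{rem}

We shall need the following property of a functional $F$ depending on
$(t,x,\theta)$.
\begin{itemize}
\item[\textbf{C.}] For all $Z\in\Omega$ and $s>0$, the function
$(t,x,\theta,u)\mapsto F^{s,u}$ is continuous at every point with $t>s$
and $\Delta Z_t=0$.
\end{itemize}
By Gronwall's lemma, the path $X^{s,u}$ is continuous in $(x,\theta,u)$,
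locally uniformly in time. The integrals and series above inherit this
continuity by dominated convergence: the terms with $r\neq s$ are
locally bounded by a multiple of $\varrho(\Delta Z_r)$, and the cutoff
$r\leq t$ creates no discontinuity when $t$ is not a jump time. Also,
$\Lambda$ jumps only when $Z$ does, and
$\Lambda_t^{s,u}=\Lambda_t+\chi(\Delta Z_s+u)-\chi(\Delta Z_s)$.
Thus \textbf{C} holds for $X_t$, $\Ef_{s,t}$, $\Xi_t^1$, and for
$$
W_t:=\sum_{r\leq t}\varrho^2(\Delta Z_r)>0 .
$$
For the same reason, $(G_t)^{s,u}$ and $(G^1_t)^{s,u}$ are of class
$C^1$ in $u$.

\subsection{Moment bounds}
Fix $0<\tau<T$ and a compact interval $K\subset\Theta$. Constants $C$
are nonrandom and uniform in $t\in[\tau,T]$, $s\in(0,t]$, $\theta\in K$,
$x\in\R$. A star denotes the supremum of the absolute value over
$[0,T]$. We use a single majorant,
$$
N=(1+Z^*)(1+\Lambda^*)(1+W_\tau^{-1})^2 .
$$

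\begin{lem}\label{l_bounds}
We have $\E[N^2(1+W_\tau^{-1})]<\infty$. For $G=G_t$ and for $G=G_t^1$,
\be\label{major}
|G|+|\nabla_sG|+|\Lambda_tG-\dif G|\leq C(1+|x|)N .
\ee
If $\Delta Z_s=0$ and $|u|\leq u_0$, then
\be\label{stable}
W_t^{s,u}\geq W_\tau,\qquad N^{s,u}\leq CN .
\ee
\end{lem}

\begin{proof}
The supremum of the modulus of a L\'evy process over $[0,T]$ is in $L_p$
if its L\'evy measure integrates $|u|^p\1_{|u|>1}$
\cite[Theorems 25.3 and 25.18]{Sato}. So $Z^*\in L_{2+\kappa}$, and
$\Lambda^*$ has all moments because $\chi$ is bounded. By
\textbf{H}(iv), for every $p$,
$$
\P(W_\tau<\eps^4)\leq\exp\big(-\tau\mu(\{\eps\leq|u|\leq u_1\})\big)
=o(\eps^p),\qquad\eps\to0 .
$$
Hence $W_\tau^{-1}$ has all moments too, and H\"older's inequality gives
the first claim.

Put $M=(1+|x|)(1+Z^*)$. The functions $a$ and $\prt_\theta a$ grow at
most linearly in $x$, uniformly on $K$. Gronwall's lemma and
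\eqref{first}--\eqref{second} give $C^{-1}\leq\Ef_{r,t}\leq C$,
$|\nabla_sY_t|\leq C(1+Y_t)$ and
\be\label{M}
X^*+|\prt_\theta X_t|+|\nabla_s\prt_\theta X_t|\leq CM .
\ee
Therefore
$$
|G|+|\nabla_sG|\leq CM(Y_t^{-1}+Y_t^{-2}),\qquad
|\dif G|\leq CY_t\sup_{s\leq t}|\nabla_sG|\leq CM(1+Y_t^{-1}).
$$
As $W_\tau\leq CY_t$, this proves \eqref{major}. Finally, a new jump
with $|u|\leq u_0$ cannot decrease $W$, and it changes $Z^*$ and
$\Lambda^*$ by bounded amounts. This proves \eqref{stable}.
\end{proof}

\subsection{Substitution and integration by parts}
For $s\leq t$ the function $u\mapsto X_t^{s,u}$ has derivative
$\Ef_{s,t}^{s,u}\in[C^{-1},C]$, so it is a diffeomorphism of $\R$. Given
$y\in\R$, define $U$ by
$$
X_t^{s,U}=y,
$$
and put
\be\label{Q}
\Q_y[F]=\E\int_0^th(U)\Big(\frac{F}{W_t\,\Ef_{s,t}}\Big)^{s,U}\df s .
\ee
Thus $\Q_y$ is integration against a nonnegative measure on $\Omega$,
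which depends also on $(t,x,\theta)$. Call $F$ \emph{admissible} if it
has property \textbf{C} and $|F|\leq C(1+|x|)^2N^2$ for each choice of
$\tau,T,K$. We have shown that $1$, $\Xi_t^1$ and $(\Xi^1_t)^2$ are
admissible.

\begin{prop}\label{p_sub}
For integrable $F$ and bounded Borel $\varphi$,
\be\label{dis}
\E[F\varphi(X_t)]=\int_\R\varphi(y)\Q_y[F]\,\df y .
\ee
If $F$ is admissible, then $\Q_y[F]$ is finite and jointly continuous in
$(t,x,y,\theta)$. If $t,x,\theta$ are fixed, $F$ is bounded and
$F^{s,u}$ is continuous in $u$, then $\Q_y[F]$ is continuous in $y$.
\end{prop}

\begin{proof}
For \eqref{dis} we may assume $F,\varphi\geq0$. Insert
$1=\sum_{s\leq t}\varrho^2(\Delta Z_s)/W_t$ and apply \eqref{mecke}:
$$
\E[F\varphi(X_t)]
=\E\int_0^t\!\!\int_\R h(u)\Big(\frac F{W_t}\Big)^{s,u}
\varphi(X_t^{s,u})\,\df u\,\df s .
$$
The substitution $y=X_t^{s,u}$, $\df y=\Ef^{s,u}_{s,t}\df u$ gives
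\eqref{dis}.

Let $F$ be admissible and $(t',x',y',\theta')\to(t,x,y,\theta)$; primes
will mark the quantities taken at the moving point. For
$\P\times\df s$-almost all $(Z,s)$ we have $s\neq t$ and
$\Delta Z_s=\Delta Z_t=0$. If $s>t$, then eventually $s>t'$. If $s<t$,
the lower bound on $\Ef$ and property \textbf{C} give
$$
|U'-U|\leq C\big|y'-(X'_{t'})^{s,U}\big|\to0 .
$$
By \textbf{C} again, the integrand in \eqref{Q}, extended by zero to
$s\leq T$, converges almost everywhere. It vanishes unless
$|U'|\leq u_0$, so by \eqref{stable} it is bounded by
$C(1+|x'|)^2N^2/W_\tau$. Lemma \ref{l_bounds} and dominated convergence
prove the continuity. The same argument with only $y$ moving proves the
last assertion.
\end{proof}

\begin{prop}\label{p_ibp}
For $\varphi\in C^1_b(\R)$,
\be\label{ibp}
\E\varphi'(X_t)=\E[\varphi(X_t)\Xi_t],\qquad
\E[\varphi'(X_t)\prt_\theta X_t]=\E[\varphi(X_t)\Xi_t^1].
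\ee
\end{prop}

\begin{proof}
Let $G=G_t$ or $G_t^1$, and $F=\varphi(X_t)G$. Since
$\dif F=\varphi'(X_t)Y_tG+\varphi(X_t)\dif G$, both identities amount to
$\E\,\dif F=\E[F\Lambda_t]$. Allow $C$ to depend on $x$ and $\varphi$.
By Lemma \ref{l_bounds}, $|F|\leq CN$, and for $\Delta Z_s=0$,
$|u|\leq u_0$,
$$
|\prt_uF^{s,u}|\leq CN,\qquad|F^{s,u}-F|\leq CN|u| .
$$
Apply \eqref{mecke}, and then integrate by parts in $u$ on each side of
the origin:
\begin{align*}
\E\,\dif F&=\E\int_0^t\!\!\int_{-u_0}^{u_0}
\varrho(u)\sigma(u)\,\prt_u(F^{s,u}-F)\,\df u\,\df s\\
&=\E\int_0^t\!\!\int_\R\chi(u)(F^{s,u}-F)\,\mu(\df u)\,\df s .
\end{align*}
The boundary terms vanish by \eqref{u3} and because
$\varrho(\pm u_0)=0$. Both integrals converge absolutely, since their
integrands with respect to $\mu$ are bounded by $CNu^2\1_{|u|\leq u_0}$.
By \eqref{mecke} once more, the last integral restricted to
$|u|>\eps_n$ equals $\E[F\Lambda_t^{(n)}]$. This tends to
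$\E[F\Lambda_t]$ because $F\in L_2$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\emph{Statement I.} By Proposition \ref{p_sub},
$p_t^\theta(x,y):=\Q_y[1]$ is a jointly continuous density of $X_t$. In
the first identity of \eqref{ibp} take a nondecreasing $\varphi$ equal
to $0$ on $(-\infty,y]$ and to $1$ on $[y+\eps,\infty)$. Letting
$\eps\to0$ gives \eqref{irp}.

\emph{Statement II.} For compactly supported $\varphi\in C^1$, it
follows from \eqref{M}, \eqref{ibp} and \eqref{dis} that
\begin{align*}
\int_\R\varphi(y)\big(p_t^{\theta_2}(x,y)-p_t^{\theta_1}(x,y)\big)\df y
&=\int_{\theta_1}^{\theta_2}
\E_x^\theta[\varphi'(X_t)\prt_\theta X_t]\,\df\theta\\
&=\int_\R\varphi(y)\int_{\theta_1}^{\theta_2}
\Q_y[\Xi_t^1]\,\df\theta\,\df y .
\end{align*}
By Proposition \ref{p_sub}, $\Q_y[\Xi^1_t]$ is jointly continuous. So
the factors of $\varphi(y)$ on the two sides agree for every $y$, and
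\be\label{dp}
\prt_\theta p_t^\theta(x,y)=\Q_y[\Xi_t^1].
\ee

\emph{Statement III.} If $p_t^\theta(x,y)=0$, then $\Q_y$ is the zero
measure and \eqref{dp} vanishes. Otherwise, let $\Phi$ be a bounded
continuous function on $\mathbb D([0,t])$. Then $\Phi(X^{s,u})$ is
continuous in $u$, and by Proposition \ref{p_sub}
$$
\E\big[\Phi(X)\,\big|\,|X_t-y|\leq\eps\big]
=\frac{\int_{y-\eps}^{y+\eps}\Q_z[\Phi(X)]\df z}
{\int_{y-\eps}^{y+\eps}\Q_z[1]\df z}
\longrightarrow\frac{\Q_y[\Phi(X)]}{p_t^\theta(x,y)},\qquad\eps\to0 .
$$
Hence the bridge exists and is the law of $X|_{[0,t]}$ under
$\Q_y/p_t^\theta(x,y)$. Since $\Xi_t^1$ is a Borel function of this path
on all of $\Omega$, we have
$\E^{t,\theta}_{x,y}\Xi_t^1=\Q_y[\Xi_t^1]/p_t^\theta(x,y)$, and
\eqref{dp} becomes \eqref{g}. \qed

\section{Proof of Theorem \ref{thm2}}

We show that the square root of the density is pointwise $C^1$ in
$\theta$, and then pass to $L_2$ by a variant of the classical argument
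in \cite[Lemma 7.6]{vdV}.

The function $m=m_t^\theta(x,y):=\Q_y[(\Xi_t^1)^2]$ is jointly
continuous and vanishes where $p=p_t^\theta(x,y)$ does. The
Cauchy--Schwarz inequality for $\Q_y$ gives
\be\label{CS}
g^2p\leq m .
\ee
Consequently $g\sqrt p$ is jointly continuous: on $\{p>0\}$ it equals
$\prt_\theta p/\sqrt p$, and at the zeros of $p$ continuity follows from
\eqref{CS}. The derivative
$\prt_\theta\sqrt{p+\eps}=gp/(2\sqrt{p+\eps})$ is bounded in modulus by
$\sqrt m/2$. Integrating it in $\theta$ and letting $\eps\to0$, we find
that $\prt_\theta\sqrt p=g\sqrt p/2$ everywhere.

Write $p_k,g_k,m_k$ for these functions evaluated at
$(t_k-t_{k-1},x_{k-1},x_k,\theta)$, where $x_0=x$. The density of the
sample is $p^\theta(\bx)=\prod_kp_k$. By the product rule,
$\sqrt{p^\theta(\bx)}$ has the derivative
$$
\zeta^\theta=\frac12\sqrt{p^\theta}\sum_{k=1}^ng_k,\qquad\text{and}\qquad
(\zeta^\theta)^2\leq B^\theta:=\frac n4\sum_{k=1}^nm_k\prod_{j\neq k}p_j .
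$$
For each $\bx$, the functions $p^\theta$, $\zeta^\theta$, $B^\theta$ are
continuous in $\theta$.

By \eqref{dis},
$v_t^\theta(x):=\int m_t^\theta(x,y)\df y=\E_x^\theta(\Xi_t^1)^2$.
Property \textbf{C} and Lemma \ref{l_bounds} show that this function is
continuous in $(x,\theta)$ and bounded by $C(1+|x|)^2$. By \eqref{M} and
dominated convergence,
$$
\int_{\R^n}B^\theta\df\bx
=\frac n4\sum_{k=1}^n\E_x^\theta v^\theta_{t_k-t_{k-1}}(X_{t_{k-1}})
$$
is finite and continuous in $\theta$. Fatou's lemma, applied to
$2B^{\theta'}+2B^\theta-(\zeta^{\theta'}-\zeta^\theta)^2\geq0$, now
gives $\zeta^{\theta'}\to\zeta^\theta$ in $L_2(\R^n)$ as
$\theta'\to\theta$. Since
$\sqrt{p^{\theta'}}-\sqrt{p^\theta}
=\int_\theta^{\theta'}\zeta^\vartheta\df\vartheta$, the map
$\theta\mapsto\sqrt{p^\theta}$ is continuously differentiable in $L_2$
with derivative $\zeta^\theta$. The experiment is therefore regular, and
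$$
I(\theta)=\E_x^\theta\Big(\sum_{k=1}^n
g^\theta_{t_k-t_{k-1}}(X_{t_{k-1}},X_{t_k})\Big)^2 .
$$
The summands are square integrable by \eqref{CS}. Formulae \eqref{dp},
\eqref{dis} and \eqref{ibp} with $\varphi\equiv1$ give
$\int gp\,\df y=\E\,\Xi^1_t=0$. By the Markov property the summands are
martingale differences, so the cross terms vanish. \qed

\end{document}
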